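\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\efx}{\textsf{EFX}}
\newcommand{\efone}{\textsf{EF1}}
\newcommand{\EF}[1]{\textsf{EF}$#1$\textsf{X}}
\newcommand{\dom}[1]{\sqsubseteq_{#1}}

\title{\EF{k} Allocations Exist When Agents Share Few Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

An allocation of indivisible goods is \emph{envy-free up to any $k$ goods} (\EF{k}) if no agent envies another once any $k$ goods are removed from the other's bundle. The case $k=1$ is \efx, which can fail for monotone valuations and is open for additive ones.

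\citet{CFKS23} proposed to approach such questions through $(p,q)$-bounded instances, in which each good is relevant to at most $p$ agents and any two agents share at most $q$ relevant goods. For unrestricted $p$, \citet{KSS24} showed that \EF{2} allocations exist when $q=1$. \citet{KLSS26} obtained \EF{3} for additive valuations in a special case of $q=2$, in which shared goods come in parallel pairs. To our knowledge, no bound on $k$ in terms of $q$ alone was known for any $q\ge2$, even for additive valuations.

We prove such a bound for every $q$. If any two agents share at most $q$ relevant goods, then a complete \EF{(q+2)} allocation exists for cancelable valuations, which include additive valuations, and a complete \EF{(5q-2)} allocation exists for arbitrary monotone valuations. Neither the number of agents nor $p$ is restricted, and both allocations can be computed in polynomial time.

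\section{Introduction}

Indivisible goods often cannot be divided without envy, so one asks how little envy can be guaranteed. It is always possible to make each agent's envy disappear by removing \emph{some} good from the envied bundle \citep{LMMS04,B11}. This property is called \efone. The stronger property \efx\ asks that removing \emph{any} good suffices \citep{CKMPSW19}. \efx\ allocations exist for two agents with monotone valuations \citep{PR20}, for three additive agents \citep{CGM24} and, according to a recent preprint, for four additive agents \citep{Four26}. They need not exist for three agents with submodular valuations over eight goods \citep{AMM26}. The additive case with arbitrarily many agents is open.

\citet{ARS22} introduced the relaxation \EF{k}, in which any $k$ goods are removed. This is still a demanding condition, because the removed goods may be worthless to the envious agent. If a bundle contains $k$ goods that an agent does not care about, then she must not envy it at all.

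One way to obtain results for any number of agents is to limit how their interests overlap. \citet{CFKS23} call an instance \emph{$(p,q)$-bounded} if each good is relevant to at most $p$ agents and any two agents have at most $q$ relevant goods in common. They proved that \efx\ allocations exist for $p=2$ and $q=1$, and asked what can be done for larger $p$ and $q$. For $p=2$ and cancelable valuations, \citet{AAMMS26} have since established \efx\ for every $q$.

Less is known when $p$ is unrestricted. For $q=1$, \citet{KSS24} proved that \EF{2} allocations exist, and \citet{KLSS26} gave a simpler, polynomial-time construction for monotone valuations. The latter paper also treats instances that arise from the case $q=1$ by adding \emph{parallel} goods, that is, goods relevant to exactly the same agents. With at most two goods in each parallel class and additive valuations, it obtains \EF{3}. It also notes that \EF{4} follows from the result for $q=1$. Likewise, treating each parallel class as one good gives \EF{(2q)} for classes of size $q$.

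This reduction is not available in a general $(\infty,q)$-bounded instance. There, the goods that an agent shares with one neighbor may partly overlap those that she shares with another, and merging overlapping sets can produce arbitrarily large classes. This leaves the following question.

\begin{quote}
\emph{Is there a function $k(q)$ such that every $(\infty,q)$-bounded instance has a complete \EF{k(q)} allocation?}
\end{quote}

\subsection{Our Contributions}

We answer this question affirmatively for all monotone valuations, with $k(q)=5q-2$. For cancelable valuations we obtain $k(q)=q+2$. Both proofs are algorithms whose running time is polynomial even when $q$ is part of the input. The table lists the resulting values of $k$ for unrestricted $p$ and any number of agents.

\begin{center}
\begin{tabular}{llll}
\hline
Goods shared by two agents & Valuations & $k$ & Reference\\
\hline
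at most one & monotone & $2$ & \citep{KSS24,KLSS26}\\
at most two, parallel & additive & $3$ & \citep{KLSS26}\\
at most $q$, parallel & monotone & $2q$ & from the first row\\
at most $q$, arbitrary & cancelable & $q+2$ & Theorem~\ref{thm:canc}\\
at most $q$, arbitrary & monotone & $5q-2$ & Theorem~\ref{thm:mon}\\
\hline
\end{tabular}
\end{center}

For cancelable valuations and $q\ge3$, our bound is an improvement even for parallel goods. In the special cases of the first two rows, the earlier bounds remain smaller than ours by one.

We in fact prove a stronger property than \EF{k}: every bundle that is envied at all contains at most $k$ goods. For this property both of our bounds are optimal up to a constant factor (Proposition~\ref{prop:lower}).

\subsection{Technical Overview}

Our algorithms label each agent \emph{small} or \emph{large}. A small agent receives few goods, so envy towards her is harmless. A large agent may receive any number of goods and must not be envied. One large agent, the \emph{collector}, receives the leftover goods. Offering an agent all of her unallocated relevant goods, and giving the leftovers to unenvied agents, are ideas of \citet{CFKS23}. We first describe the three phases for cancelable valuations.

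\paragraph{Phase One: Picking Goods.}
The agents run round-robin for $q+1$ rounds. As in the usual proof that round-robin is \efone\ \citep{CKMPSW19}, an agent weakly prefers each of her picks to everything picked later. Consider a bundle made of agent $j$'s picks other than her first, together with any number of unpicked goods relevant to $j$. Another agent cares about at most $q$ goods in it, and they are worth no more to her than her own first $q$ picks. Thus only $j$'s first pick can cause envy.

\paragraph{Phase Two: Small and Large Agents.}
We process the agents once, in order. An agent becomes large if her remaining relevant goods make up for the loss of her first pick. That pick stays in her bundle as a \emph{loose} good, which she does not rely on. A later small agent may take the loose good that she likes best and leave her own last pick in its place.

No good ever returns to the pool of unallocated goods. This matters when $q\ge2$, because a returned good could form an envied set together with goods that already belong to a large bundle.

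\paragraph{Phase Three: Completing the Allocation.}
The collector receives the pool on top of her own goods, and a small agent may value both parts. To absorb this, the collector gives up her first \emph{two} picks. We choose her to be the first agent who can afford to do so. The agents before her may value the pool more than other small agents do, but they picked before her in every round, and the two effects cancel. The two spare goods account for the difference between $q+1$ and $q+2$.

\paragraph{Monotone Valuations.}
Here bundles cannot be compared good by good, so each agent first picks a set of at most $q$ goods. Following \citet{KLSS26}, we fix the collector in advance, keep her relevant goods out of all other large bundles, and let small agents hold them. An agent becomes large only if she would still be content after one other agent took the goods they share. The agent who does so also takes over the set picked in the first step. What remains is envied by nobody, so no bundle is reduced twice.

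\subsection{Further Related Work}

Complete \EF{2} allocations exist for restricted additive valuations \citep{ARS22} and for four agents with cancelable valuations \citep{AGS25}. For additive valuations, \citet{FKW26} obtained a $\frac{k+1}{k+2}$-approximation of \EF{k} for $k\ge2$. They also showed that, even on graphs, \EF{k} can be impossible if every good must go to an agent who values it. Our algorithms do give some goods to agents who do not value them.

\citet{LSS26} proved that exact \efx\ allocations exist on hypergraphs of girth at least four, and on multi-hypergraphs of that girth under a condition on the multiplicities at one vertex. Without structural assumptions, one can achieve \efx\ by leaving fewer than $n$ goods unallocated \citep{CKMS21}, or a $0.618$-approximation of \efx\ for additive valuations \citep{AMN20}.

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents $N=\{1,\dots,n\}$ and a set $M$ of $m$ goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb R_{\ge0}$. We write $g$ for the set $\{g\}$, and $S\preceq_i T$ for $v_i(S)\le v_i(T)$. The relations $\prec_i$ and $\succeq_i$ are defined in the same way.

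\paragraph{Valuation Classes.}
All valuations are \emph{monotone}: $S\subseteq T$ implies $S\preceq_i T$. A valuation $v_i$ is \emph{cancelable} \citep{BCFF22} if
\begin{equation}\label{eq:canc}
S\preceq_i T\quad\Longrightarrow\quad S\cup R\preceq_i T\cup R
\qquad\text{whenever } R\cap(S\cup T)=\emptyset .
\end{equation}
The usual definition is the contrapositive of \eqref{eq:canc} for $|R|=1$. The two are equivalent, since the goods of $R$ can be added one at a time. Additive valuations are cancelable.

\paragraph{Bounded Overlap.}
Each agent $i$ has a set $E_i\subseteq M$ of \emph{relevant} goods, and $v_i(S)=v_i(S\cap E_i)$ for all $S\subseteq M$. For an integer $q\ge1$, the instance is \emph{$(\infty,q)$-bounded} if
\[
|E_i\cap E_j|\le q\qquad\text{for all } i\ne j .
\]
A good may be relevant to any number of agents, including one or none. Our algorithms are given $q\le m$, the sets $E_i$, and a value oracle for each agent.

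\paragraph{Allocations and Envy.}
An \emph{allocation} $X=(X_1,\dots,X_n)$ consists of pairwise disjoint subsets of $M$. It is \emph{complete} if their union is $M$. Agent $i$ \emph{envies} agent $j$ if $X_i\prec_i X_j$. The allocation is \EF{k} if $X_j\setminus S\preceq_i X_i$ for all agents $i,j$ and all $S\subseteq X_j$ with $|S|=\min\{k,|X_j|\}$.

\begin{definition}[Tame Allocation]
An allocation is \emph{$k$-tame} if every envied agent holds at most $k$ goods.
\end{definition}

\begin{observation}\label{obs:tame}
Every $k$-tame allocation is \EF{k}.
\end{observation}
\begin{proof}
Let $S\subseteq X_j$ have size $\min\{k,|X_j|\}$. If $i$ does not envy $j$, then $X_j\setminus S\preceq_i X_j\preceq_i X_i$. Otherwise $|X_j|\le k$, and $X_j\setminus S$ is empty.
\end{proof}

Under cancelable valuations, bundles can be compared good by good. We include a proof of this standard fact, because we apply it to bundles that overlap.

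\begin{definition}[Domination]
We write $S\dom{i}T$ if there is an injection $\pi:S\cap E_i\to T$ such that $g\preceq_i\pi(g)$ for all $g\in S\cap E_i$.
\end{definition}

\begin{lemma}\label{lem:dom}
If $v_i$ is cancelable and $S\dom{i}T$, then $S\preceq_i T$.
\end{lemma}
\begin{proof}
We may assume $S\subseteq E_i$. For $g\in S\setminus T$, follow the sequence $g,\pi(g),\pi^2(g),\dots$ for as long as it stays in $S$. The map $\pi$ is injective and no starting good lies in its image. Hence no sequence repeats a good, and different sequences are disjoint. Each sequence therefore ends at a good $\sigma(g)\in T\setminus S$, the map $\sigma$ is injective, and $g\preceq_i\sigma(g)$.

Starting from $S$, replace the goods $g\in S\setminus T$ by $\sigma(g)$, one at a time. By \eqref{eq:canc}, no replacement lowers the value. The final set is contained in $T$.
\end{proof}

\section{Existence of \EF{k} Allocations under Bounded Overlap}\label{sec:main}

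We state the two main results and derive them from the lemmas of the following sections.

\begin{theorem}\label{thm:canc}
Every $(\infty,q)$-bounded instance with cancelable valuations has a complete allocation that is $(q+2)$-tame, and hence \EF{(q+2)}. It can be computed in polynomial time.
\end{theorem}
\begin{proof}
Run the three phases of Section~\ref{sec:canc}. The result is complete and $(q+2)$-tame by Lemma~\ref{lem:cancfinal}, so it is \EF{(q+2)} by Observation~\ref{obs:tame}. The first phase makes $n(q+1)$ picks. The second makes $O(n)$ comparisons per agent, and the third makes at most one.
\end{proof}

\begin{theorem}\label{thm:mon}
Every $(\infty,q)$-bounded instance with monotone valuations has a complete allocation that is $(5q-2)$-tame, and hence \EF{(5q-2)}. It can be computed in polynomial time with $O(n^2)$ value queries.
\end{theorem}
\begin{proof}
Choose the seeds of Section~\ref{sec:seeds} and run Algorithm~\ref{alg:mon}. By Lemma~\ref{lem:monsize}, the allocation is complete and each small agent holds at most $5q-2$ goods. By Lemma~\ref{lem:monenvy}, no other agent is envied. Observation~\ref{obs:tame} now applies. Each agent answers $O(n)$ queries when her seed is chosen and $O(n)$ queries during her turn.
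\end{proof}

The size of the envied bundles has to grow linearly with $q$.

\begin{proposition}\label{prop:lower}
For every $q\ge1$, there is an $(\infty,q)$-bounded additive instance in which every complete allocation has an envied bundle with at least $q/2$ goods.
\end{proposition}
\begin{proof}
Take two agents and goods $g_1,\dots,g_q$, where both agents value $g_t$ at $1+2^{-t}$. The value of a set $S$ has integer part $|S|$, and its fractional part determines $S$. So the two bundles of a complete allocation have different values. The more valuable one is envied, and it has at least as many goods as the other.
\end{proof}

This proposition concerns tameness. It is not a lower bound for \EF{k}.

\paragraph{Structure of the Paper.}
Section~\ref{sec:canc} treats cancelable valuations and Section~\ref{sec:mon} treats monotone valuations. The two sections are independent of each other.

\section{Cancelable Valuations}\label{sec:canc}

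\subsection{Picking Goods}

Add a set $D$ of $n(q+1)$ dummy goods that are relevant to nobody. This preserves cancelability and does not change the sets $E_i$. We delete the dummy goods at the end, which changes no value and enlarges no bundle.

In each of $q+1$ rounds, the agents pick in the order $1,\dots,n$. Agent $i$ picks a remaining good of $E_i\cup D$ that she values most. Let $p_i^t$ be her pick in round $t$, and let $W$ be the set of goods that are never picked. We write
\[
p_i[s,t]=\{p_i^r: s\le r\le t\},
\]
which is empty if $s>t$.

\begin{observation}\label{obs:rr}
Agent $i$ weakly prefers $p_i^t$ to every good that was still available when she picked it. This covers every good of $W$, every $p_j^s$ with $s>t$, and every $p_j^t$ with $j>i$.
\end{observation}
\begin{proof}
For goods of $E_i\cup D$, this is the picking rule. Every other good has value $v_i(\emptyset)$.
\end{proof}

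The next lemma is the only place in this section where the bound on the overlap is used.

\begin{lemma}\label{lem:share}
Let $i\ne j$ and $S\subseteq W\cap E_j$. Then:
\begin{enumerate}
\item[(a)] $p_j[2,q+1]\cup S\dom{i}p_i[1,q]$;
\item[(b)] $p_j[3,q+1]\cup S\dom{i}p_i[2,q+1]$;
\item[(c)] if $i<j$, then $p_j[2,q+1]\cup S\dom{i}p_i[2,q+1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case the left side is contained in $E_j\cup D$, so at most $q$ of its goods lie in $E_i$. The right side has exactly $q$ goods. Map each $p_j^t\in E_i$ on the left to $p_i^{t-1}$ in (a) and (b), and to $p_i^t$ in (c). There are enough unused goods on the right to extend this map injectively to $S\cap E_i$. By Observation~\ref{obs:rr}, agent $i$ weakly prefers each image to its preimage.
\end{proof}

\subsection{Small and Large Agents}

Algorithm~\ref{alg:canc} selects the collector $c$ and labels every agent. It gives each agent $i$ a \emph{target} $T_i$, which consists of her first $q$ picks and one further good $d_i$. A small agent will hold her target. For a large agent $j$, the target is only a benchmark. She has instead a \emph{core} $K_j$ and a \emph{loose good} $f_j$, which later agents may replace. The \emph{pool} $P$ is the set of unallocated goods.

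\begin{algorithm}[ht]
\caption{\textsc{Label Agents}}\label{alg:canc}
\KwIn{The picks $p_i^t$ and the set $W$}
\KwOut{The collector, labels, targets, cores, loose goods and pool}
$c\gets$ the smallest $i$ with $p_i[3,q+1]\cup W\succeq_i p_i[1,q+1]$, or $n$ if there is none\label{ln:collector}\;
\For{$i=1,\dots,c$}{
  $d_i\gets p_i^{q+1}$ and $T_i\gets p_i[1,q+1]$\;
}
label agents $1,\dots,c-1$ small and agent $c$ large\;
$K_c\gets p_c[2,q+1]\cup(W\cap E_c)$, \ $f_c\gets p_c^1$, \ $P\gets W\setminus E_c$\;
\For{$i=c+1,\dots,n$}{
  $d_i\gets$ a good that $i$ values most in $\{p_i^{q+1}\}\cup\{f_j: j<i\text{ is large}\}$\;
  $T_i\gets p_i[1,q]\cup d_i$ and $K_i\gets p_i[2,q+1]\cup(P\cap E_i)$\;
  \eIf{$K_i\succeq_i T_i$}{
    label $i$ large, \ $f_i\gets p_i^1$, \ $P\gets P\setminus E_i$\;
  }{
    label $i$ small\;
    \If{$d_i=f_j$ for a large agent $j$}{$f_j\gets p_i^{q+1}$\;}
  }
}
\end{algorithm}

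We call an iteration of the last loop the \emph{turn} of agent $i$. The pool only shrinks, and targets and cores do not change once they are set. Every agent $i$ satisfies
\begin{equation}\label{eq:d}
p_i^{q+1}\preceq_i d_i .
\end{equation}
Also $d_i\notin p_i[1,q]$, because the loose goods at the start of $i$'s turn are picks of earlier agents.

From now on, $f_j$ and $P$ denote the final values of these variables.

\begin{observation}\label{obs:partition}
The targets of the small agents, the cores and loose goods of the large agents, and the pool partition $M\cup D$. Moreover, $P\cap E_j=\emptyset$ for every large agent $j$.
\end{observation}
\begin{proof}
When $j$ becomes large, her core and loose good consist of her picks and of all her relevant goods in the pool, and the latter leave the pool. A small agent keeps her picks, except that she may exchange her last pick for a loose good.
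\end{proof}

\begin{lemma}\label{lem:large}
If $j$ is large and $i\ne j$, then $K_j\cup f_j\preceq_i T_i$.
\end{lemma}
\begin{proof}
The core has the form $K_j=p_j[2,q+1]\cup S$ with $S\subseteq W\cap E_j$. By Lemma~\ref{lem:dom}, it suffices to show $K_j\cup f_j\dom{i}T_i$.

\medskip\noindent\textbf{Case 1: $i<j$.}
The good $f_j$ is either $p_j^1$ or the last pick of an agent after $j$. So $f_j\preceq_i p_i^1$ by Observation~\ref{obs:rr}. By Lemma~\ref{lem:share}(c) and \eqref{eq:d}, we have $K_j\dom{i}p_i[2,q]\cup d_i$. The good $p_i^1$ is still unused and can serve as the image of $f_j$.

\medskip\noindent\textbf{Case 2: $i>j$.}
Since $j\ge c$, agent $i$ had a turn. If $j$'s loose good did not change from the start of that turn onwards, then $f_j\preceq_i d_i$ by the choice of $d_i$. Otherwise $f_j=p_\ell^{q+1}$ for some $\ell\ge i$. Then $f_j\preceq_i p_i^{q+1}\preceq_i d_i$ by Observation~\ref{obs:rr} and \eqref{eq:d}. By Lemma~\ref{lem:share}(a), we have $K_j\dom{i}p_i[1,q]$, and $d_i$ can serve as the image of $f_j$.
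\end{proof}

\subsection{Completing the Allocation}

The collector receives the pool and gives up the two goods $f_c$ and $p_c^2$, which we call the \emph{spare goods}. Let
\[
Q=(K_c\setminus p_c^2)\cup P=p_c[3,q+1]\cup(W\cap E_c)\cup P .
\]

\begin{lemma}\label{lem:Q}
If $i$ is small, then $Q\prec_i T_i$.
\end{lemma}
\begin{proof}
\textbf{Case 1: $i<c$.}
We have $Q\subseteq p_c[3,q+1]\cup W$. Mapping $p_c^t$ to $p_i^t$, and each good of $W$ to itself, shows that $Q\dom{i}p_i[3,q+1]\cup W$. Agent $i$ failed the test in line~\ref{ln:collector}. Hence, by Lemma~\ref{lem:dom},
\[
Q\preceq_i p_i[3,q+1]\cup W\prec_i p_i[1,q+1]=T_i .
\]

\noindent\textbf{Case 2: $i>c$.}
Let $P'\supseteq P$ be the pool at $i$'s turn. Lemma~\ref{lem:share}(b) gives $K_c\setminus p_c^2\dom{i}p_i[2,q+1]$. Extend this injection by the identity on $P\cap E_i$. This shows
\[
Q\dom{i}p_i[2,q+1]\cup(P'\cap E_i)=K_i ,
\]
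so $Q\preceq_i K_i$. Since $i$ was labeled small, $K_i\prec_i T_i$.
\end{proof}

\paragraph{The Final Allocation.}
Give $T_i$ to each small agent $i$, give $K_j\cup f_j$ to each large agent $j\ne c$, and give $Q$ to $c$. Then place the spare goods as follows.
\begin{enumerate}
\item[(i)] If there are at least two small agents, two of them receive one spare good each.
\item[(ii)] If there is exactly one small agent, she receives a spare good that she values most, and $c$ receives the other.
\item[(iii)] If there is no small agent, $c$ receives both.
\end{enumerate}
Call the resulting allocation $X$.

\begin{lemma}\label{lem:cancfinal}
The allocation $X$ is complete and $(q+2)$-tame.
\end{lemma}
\begin{proof}
It is complete by Observation~\ref{obs:partition}. A small agent holds her target, which has $q+1$ goods, and at most one spare good. It remains to show that no large agent is envied.

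Every agent $i\ne c$ satisfies $X_i\succeq_i T_i$. Indeed, a small agent holds $T_i$, and a large agent holds $K_i\succeq_i T_i$.

\medskip\noindent\textbf{No one envies a large agent $j\ne c$.}
Such an agent exists only if $c<n$. In that case $c$ passed the test in line~\ref{ln:collector}. Since $X_c\supseteq p_c[3,q+1]\cup(W\cap E_c)$, we also have $X_c\succeq_c T_c$. So for every $i\ne j$, Lemma~\ref{lem:large} gives
\[
X_j=K_j\cup f_j\preceq_i T_i\preceq_i X_i .
\]

\noindent\textbf{No large agent $i\ne c$ envies $c$.}
We have $X_c\subseteq K_c\cup f_c\cup P$ and $P\cap E_i=\emptyset$. Hence $X_c\preceq_i K_c\cup f_c\preceq_i T_i\preceq_i X_i$, again by Lemma~\ref{lem:large}.

\medskip\noindent\textbf{No small agent $i$ envies $c$.}
In case (i), we have $X_c=Q$, and Lemma~\ref{lem:Q} applies. In case (ii), let $g$ be the spare good given to $i$ and let $g'$ be the other one, so that $g'\preceq_i g$. Neither lies in $Q\cup T_i$. Lemma~\ref{lem:Q} and two applications of \eqref{eq:canc} give
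\[
X_c=Q\cup g'\preceq_i T_i\cup g'\preceq_i T_i\cup g=X_i .
\]
In case (iii), there is nothing to prove.
\end{proof}

\section{Monotone Valuations}\label{sec:mon}

In this section the valuations are only assumed to be monotone. Agent $n$ is the collector, and the labels small and large are used only for the agents of $N'=\{1,\dots,n-1\}$.

\subsection{Picking Seeds}\label{sec:seeds}

Start with $R=M\setminus E_n$. For $i=1,\dots,n-1$ in this order, let $A_i$ be a set that agent $i$ values most among
\[
\emptyset\quad\text{and}\quad R\cap E_i\cap E_j\quad(j\in N'\setminus\{i\}),
\]
and remove $A_i$ from $R$. We call $A_i$ the \emph{seed} of agent $i$. It satisfies $A_i\subseteq E_i$ and $|A_i|\le q$. Let $W$ be the final value of $R$. The seeds, $W$ and $E_n$ partition $M$.

\begin{observation}\label{obs:seed}
Let $i,j\in N'$ be distinct. Then $W\cap E_j\preceq_i A_i$. If $i<j$, then also $A_j\cup(W\cap E_j)\preceq_i A_i$.
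\end{observation}
\begin{proof}
In both statements, the set on the left is contained in $R\cap E_j$ at the moment when $A_i$ is chosen. At that moment, $v_i(R\cap E_j)=v_i(R\cap E_i\cap E_j)\le v_i(A_i)$.
\end{proof}

\subsection{Small and Large Agents}

Algorithm~\ref{alg:mon} maintains two sets of unallocated goods, $P\subseteq W$ and $U\subseteq E_n$. At her turn, agent $i$ computes a threshold $\ell_i$ and a family $\mathcal Y_i$. The family contains every set of pool goods that a later agent might take from her. She becomes large if $P$ meets her threshold after the removal of any one member of $\mathcal Y_i$. Otherwise she takes such a member out of $P$ herself. A large agent is \emph{intact} as long as no goods have been taken from her.

\begin{algorithm}[ht]
\caption{\textsc{Allocate from Seeds}}\label{alg:mon}
\KwIn{The seeds $A_i$ and the set $W$}
\KwOut{A complete allocation $X$}
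$P\gets W$ and $U\gets E_n$\;
\For{$i=1,\dots,n-1$}{
  $H\gets$ the set of intact large agents $j<i$\;
  $\ell_i\gets\max\bigl(\{v_i(A_i),\,v_i(U)\}\cup\{v_i(X_j):j\in H\}\bigr)$\;
  $\mathcal Y_i\gets\{\emptyset\}\cup\{P\cap E_i\cap E_h:\ i<h<n,\ A_i\cap E_h\ne\emptyset\}$\;
  \eIf{$v_i(P\setminus Y)\ge\ell_i$ for all $Y\in\mathcal Y_i$}{
    label $i$ large and intact\;
    $S_i\gets P\cap E_i$, \ $X_i\gets A_i\cup S_i$, \ $P\gets P\setminus E_i$\;
  }{
    label $i$ small, and choose $Y_i\in\mathcal Y_i$ with $v_i(P\setminus Y_i)<\ell_i$\;
    $X_i\gets A_i\cup Y_i\cup(U\cap E_i)$, \ $P\gets P\setminus Y_i$, \ $U\gets U\setminus E_i$\;
    \If{$v_i(X_j)>v_i(A_i)$ for some $j\in H$}{
      choose $j\in H$ that maximizes $v_i(X_j)$\;
      move $A_j\cup(S_j\cap E_i)$ from $X_j$ to $X_i$, and mark $j$ as not intact\label{ln:move}\;
    }
  }
}
$X_n\gets P\cup U$\;
\end{algorithm}

The sets $P$ and $U$ only shrink. After her turn, a small agent's bundle never changes. A large agent's bundle changes at most once, when it shrinks in line~\ref{ln:move}.

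\begin{lemma}\label{lem:loss}
Every member of every family $\mathcal Y_j$ has at most $q-1$ goods. If agent $i$ takes goods from agent $j$ in line~\ref{ln:move}, then $S_j\cap E_i\in\mathcal Y_j$.
\end{lemma}
\begin{proof}
A nonempty member of $\mathcal Y_j$ is contained in $W\cap E_j\cap E_h$ for some $h\ne j$ with $A_j\cap E_h\ne\emptyset$. The set $E_j\cap E_h$ has at most $q$ goods. At least one of them lies in $A_j$, and thus outside $W$. This proves the first claim.

Just before line~\ref{ln:move}, agent $j$ is intact, so $X_j=A_j\cup S_j$ with $S_j\subseteq W\cap E_j$. If $A_j\cap E_i$ were empty, Observation~\ref{obs:seed} would give $v_i(X_j)=v_i(S_j)\le v_i(A_i)$, contrary to the choice of $j$. Hence $A_j\cap E_i\ne\emptyset$. Since $j<i<n$, the set $S_j\cap E_i$ is the member of $\mathcal Y_j$ for $h=i$.
\end{proof}

\subsection{The Final Allocation}

From now on, $X$ is the output of Algorithm~\ref{alg:mon}. We write $P_i$ and $U_i$ for the values of $P$ and $U$ at the start of $i$'s turn.

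\begin{lemma}\label{lem:monsize}
The allocation $X$ is complete, and each small agent holds at most $5q-2$ goods.
\end{lemma}
\begin{proof}
Each seed is allocated at its owner's turn. Goods leave $P$ or $U$ only by entering a bundle, line~\ref{ln:move} moves goods between bundles, and agent $n$ receives the rest. So $X$ is complete.

A small agent $i$ holds $A_i$, $Y_i$ and $U_i\cap E_i\subseteq E_n\cap E_i$. She may also hold $A_j$ and $S_j\cap E_i$ for one agent $j$. By Lemma~\ref{lem:loss}, this is at most
\[
q+(q-1)+q+q+(q-1)=5q-2
\]
goods.
\end{proof}

\begin{lemma}\label{lem:level}
Every agent $i\in N'$ satisfies $v_i(X_i)\ge\ell_i$.
\end{lemma}
\begin{proof}
Suppose that $i$ is small. She holds $A_i$ and $U_i\cap E_i$. If $\ell_i$ exceeds both $v_i(A_i)$ and $v_i(U_i)$, then it is the value of her favorite intact bundle at her turn. In that case she executes line~\ref{ln:move} and receives all her relevant goods in a bundle of that value.

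Suppose that $i$ is large. If she stays intact, then $X_i\supseteq S_i$. Otherwise $X_i=S_i\setminus Y$ for some $Y\in\mathcal Y_i$, by Lemma~\ref{lem:loss}. Since $\emptyset\in\mathcal Y_i$, in both cases there is a set $Y\in\mathcal Y_i$ with
\[
v_i(X_i)\ge v_i(S_i\setminus Y)=v_i(P_i\setminus Y)\ge\ell_i . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:monenvy}
No one envies a large agent or the collector.
\end{lemma}
\begin{proof}
\textbf{No one envies a large agent $j$.}
We have $X_j\subseteq A_j\cup(W\cap E_j)$. This set is disjoint from $E_n$, so the collector does not envy $j$. Now let $i\in N'\setminus\{j\}$. By Lemma~\ref{lem:level}, it suffices to show $v_i(X_j)\le\ell_i$.
\begin{itemize}
\item If $i<j$, then $v_i(X_j)\le v_i(A_i)\le\ell_i$ by Observation~\ref{obs:seed}.
\item If $i>j$ and $j$ was intact at the start of $i$'s turn, then $v_i(X_j)\le v_i(A_j\cup S_j)\le\ell_i$ by the definition of $\ell_i$.
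\item If $i>j$ and $j$ was no longer intact at that time, then $X_j\subseteq W\cap E_j$. So $v_i(X_j)\le v_i(A_i)\le\ell_i$ by Observation~\ref{obs:seed}.
\end{itemize}

\noindent\textbf{No one envies the collector.}
Let $i\in N'$. If $i$ is large, then $P$ contains no good of $E_i$ after her turn. Hence $X_n\cap E_i\subseteq U_i$, and $v_i(X_n)\le v_i(U_i)\le\ell_i$. If $i$ is small, then $U$ contains no good of $E_i$ after her turn. Hence $X_n\cap E_i\subseteq P_i\setminus Y_i$, and $v_i(X_n)<\ell_i$. In both cases, Lemma~\ref{lem:level} shows that $i$ does not envy $n$.
\end{proof}

\section{Conclusion}

We showed that a bound on the pairwise overlap of the agents' interests is enough to guarantee complete \EF{k} allocations, however many agents compete for each good. With overlap $q$, one can take $k=q+2$ for cancelable valuations and $k=5q-2$ for monotone valuations.

We have not determined the best value of $k$. For additive valuations, a bound of $q+1$ would match the earlier results for $q=1$ and for parallel pairs. Our allocation comes close, since at most two of its envied bundles have more than $q+1$ goods. By Proposition~\ref{prop:lower}, going below $q/2$ requires a different kind of allocation, in which large bundles may be envied. Our allocations also need not be \efone, and it would be useful to obtain both guarantees at once. Finally, our results do not decide whether exact \efx\ allocations exist when $q=1$.

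\end{document}
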